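# Sharp stability threshold for two-wave quadratic solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability of two-wave parametric solitons in a planar quadratic waveguide for all values of the mismatch $\alpha$ and of the material parameter $\sigma$. We prove that there is exactly one threshold $\alpha_{\rm cr}(\sigma)$. Solitons are orbitally stable above it and unstable at and below it. For spatial solitons we obtain $0.15<\alpha_{\rm cr}<1/3$. We also derive two-sided bounds for the soliton amplitude and stability conditions for soliton-induced waveguides.

## I. INTRODUCTION

Parametric coupling between a fundamental harmonic (FH) and its second harmonic (SH) supports self-trapped beams in quadratic media. In their survey of multi-component solitary waves, Kivshar *et al.* [1] use such a beam as a waveguide for an orthogonally polarized wave. Their analysis has two inputs. One is an approximate formula for the soliton profile (see also Ref. [2]). The other is the statement that the soliton is unstable only below $\alpha_{\rm cr}\approx0.2$. That threshold was found by Pelinovsky, Buryak, and Kivshar [3], who derived a slope criterion and evaluated it numerically.

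The stationary problem is now well understood. Lopes [4] proved uniqueness and nondegeneracy of the positive soliton on the line, and Chen and Wang [5] recently extended these results to dimensions up to five. Stability, however, depends on the sign of a derivative along the soliton family, which is explicit only at $\alpha=1$. Rigorous results include stability of sets of minimizers [6,7], in Ref. [7] at exact phase matching, and instability of the $\alpha=1$ soliton for large $\sigma$ [8]. To our knowledge, it has not been proved that the slope changes sign only once.

The purpose of this paper is to prove this for the whole family in one transverse dimension. The main step is *an inequality for the third derivative of the soliton energy* that does not involve $\sigma$. No approximate profile or numerical input is used.

## II. TWO-WAVE SOLITONS

### A. Model and stability criterion

The normalized FH and SH envelopes satisfy

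$$
iU_z+U_{xx}-U+U^*W=0,\qquad i\sigma W_z+W_{xx}-\alpha W+\tfrac12U^2=0,\tag{1}
$$

where $\alpha,\sigma>0$. Spatial solitons correspond to $\sigma=2$. The flow conserves

$$
E=\tfrac12\int_{\mathbb R}\big(|U_x|^2+|U|^2+|W_x|^2+\alpha|W|^2-{\rm Re}\,U^{*2}W\big),\qquad P=\int_{\mathbb R}\big(|U|^2+2\sigma|W|^2\big).
$$

The soliton is the positive even localized solution of

$$
u''-u+uw=0,\qquad w''-\alpha w+\tfrac12u^2=0.\tag{2}
$$

We use the following facts (Ref. [5], Theorem 1.1 and Remark 1.2).

- The soliton exists, is unique, and is the ground state of $E$.
- It decays exponentially, with $u',w'<0$ for $x>0$.
- It depends smoothly on $\alpha$ in $H^2$.
- The Hessian $L_+$ of $E$ on real perturbations has one negative eigenvalue, and its kernel is spanned by $(u',w')$.

The Hessian on imaginary perturbations is cooperative and annihilates the positive vector $(u,2w)$. It is therefore nonnegative, with a simple kernel.

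Below, primes denote $x$-derivatives, dots denote $\alpha$-derivatives, and $\int$ means $\int_0^\infty dx$. We put

$$
s(\alpha)=E(u,w)=\tfrac12\int u^2w,\qquad\text{so that}\qquad \dot s=\int w^2 .
$$

By scaling, Eqs. (1) have solitons with phase factors $(e^{i\omega z},e^{2i\omega z})$. Their action $E+\omega P/2$ equals

$$
S(\omega)=(1+\omega)^{5/2}\,s\Big(\alpha+\frac{t\omega}{1+\omega}\Big),\qquad t=2\sigma-\alpha .
$$

The slope $D=S_{\omega\omega}(0)=\frac12\,dP/d\omega$ is then given by

$$
D=\tfrac{15}4s+3t\dot s+t^2\ddot s,\qquad
\partial_\alpha D=\tfrac34\dot s+t\ddot s+t^2\dddot s,\qquad
S_{\omega\omega\omega}(0)=t\,\partial_\alpha D+\tfrac12D,\tag{3}
$$

where $\partial_\alpha$ is taken at fixed $\sigma$.

Orbital stability is understood in $H^1\times H^1$, modulo translations and the rotations $(e^{i\vartheta},e^{2i\vartheta})$. The spectral facts above allow us to apply two standard results.

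- If $D>0$, the Hessian is coercive at fixed $P$ modulo symmetries, and the soliton is stable [9].
- If $D<0$, or if $D=0$ and $S_{\omega\omega\omega}(0)\ne0$, the soliton is unstable. This is Ref. [10], Corollaries 3 and 2, applied to even functions with the generator $-{\rm diag}(i,2i)$ and the norm $P^{1/2}$.

### B. Main result

**Theorem.** *For every $\alpha>0$,*

$$
3\,\dot s\,\dddot s>\ddot s^{\,2}.\tag{4}
$$

*For every $\sigma>0$, the slope $D$ increases strictly with $\alpha$ and has one zero, $\alpha_{\rm cr}(\sigma)\in(0,2\sigma)$. The soliton is orbitally stable if and only if $\alpha>\alpha_{\rm cr}(\sigma)$. The threshold is smooth and strictly increasing in $\sigma$, and $0.15<\alpha_{\rm cr}(2)<1/3$.*

We prove Eq. (4) in Secs. III and IV, and the remaining statements in Sec. V.

## III. SOLITON PROFILES

### A. Logarithmic variables

For $x\ge0$ we introduce

$$
p=-\frac{u'}u,\quad q=-\frac{w'}w,\quad r=\frac pq,\quad R=2p+q,\quad f=\frac{u^2}{2w},\quad \mu=w^2f,\quad \eta=\frac{p'}w .
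$$

Equations (2) have the first integral $u^2(p^2-1+w)=w^2(\alpha-q^2)$. Together they give

$$
\begin{gathered}
1-p^2=w(1-\eta),\qquad \alpha-q^2=2f\eta,\qquad q'=f(1-2\eta),\qquad \eta'=R\eta-q,\\
\mu'=-R\mu,\qquad f'=-(2p-q)f,\qquad p''=2pp'-qw,\qquad q''=2qq'-(2p-q)f,
\end{gathered}\tag{5}
$$

$$
(w^2q)'=\mu(1+2\eta)-2\alpha w^2.\tag{6}
$$

Since $(\mu\eta)'=-\mu q$ and $\mu\eta=(\alpha w^2-w'^2)/2\to0$, we have $\mu\eta=\int_x^\infty\mu q$. Because $0<q<R$ for $x>0$, it follows that $0<\eta<1$. Hence $p$ increases to $1$, and $q<\sqrt\alpha$.

In fact $\eta<1/2$. To see this, note that

$$
(2\eta-1)'=R(2\eta-1)+(2p-q).
$$

Also $(2p-q)'>0$ wherever $\eta\ge1/2$. Thus the set $\{\eta\ge1/2,\ 2p\ge q\}$ is forward invariant, and $\eta$ is unbounded in it. The solution would lie in this set at $x=0$ if $\eta(0)\ge1/2$, or else at the first point where $\eta=1/2$. Both are impossible, so $\eta<1/2$ and $q'>0$.

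Next,

$$
(2p-q)''=(2p'+f)(2p-q)-2q(1-p^2+q').
$$

The bounded function $2p-q$ vanishes at the origin and is strictly concave wherever it is nonpositive. It is therefore positive for $x>0$. Thus $f$ decreases and $r\ge1/2$.

### B. Monotonicity

We define

$$
\zeta=\eta'/q=(1+2r)\eta-1,\qquad
\Xi=4r\eta(1-\eta)-1-\eta+4\eta^2=(1-2\eta)(1-3\eta)+2(1-\eta)\zeta .
$$

Using $(q^2r')'=qp''-pq''$ and Eqs. (5), we find

$$
\begin{aligned}
(q^2r')'&=q(2r-1/\eta)\,q^2r'+(q^2rf/\eta)\,\Xi,\\
\zeta'&=R\zeta+2\eta r',\\
\Xi'&=4\eta(1-\eta)r'+q\,[(4r-1)(1-2\eta)+6\eta]\,\zeta .
\end{aligned}\tag{7}
$$

All off-diagonal coefficients of this linear system are nonnegative. At $x=0$, where $r'=0$, the first equation is read in integrated form. Its kernel is bounded because $q$ increases.

Suppose that at some point $r',\zeta,\Xi$ are all nonnegative, or all nonpositive, and not all zero. They then keep that sign, $\zeta$ becomes nonzero, and $|\zeta|'\ge R|\zeta|$. But $\zeta$ is bounded. *Such a point therefore cannot exist.*

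Put $n=\eta(0)$. If $\zeta(0)=\Xi(0)=0$, then $\eta\equiv1/3$ and $r\equiv1$. Otherwise $\zeta(0)$ and $\Xi(0)$ have opposite signs, and $\Xi(0)$ has the sign of $1-3n$.

Let $n<1/3$. Then $r'>0>\zeta$ for small $x>0$. Suppose one of these two functions first vanishes at $x_1$, where necessarily $\eta<1/3$.

- If $\zeta(x_1)=0$, then $\Xi(x_1)>0$ and $r'(x_1)\ge0$.
- If $r'(x_1)=0$ and $\zeta(x_1)<0$, the first of Eqs. (7) gives $\Xi(x_1)\le0$.

Both cases are excluded, so $r'>0>\zeta$ for all $x>0$. For $n>1/3$ all the signs are reversed.

The signs of $\zeta(0)$ and $\Xi(0)$ bound

$$
r(0)=\frac{2n^2}{\alpha(1-n)(1-2n)}
$$

from both sides. If $n<1/3$, then $r>1$, so $f\to0$, $q\to\sqrt\alpha$, and $\alpha<1$. If $n\ge1/3$, then $r\le1$, so $\alpha\ge1$. With $A(n)=4n^3/[(1-n)^2(1-2n)]$, we have proved:

$$
\alpha<1:\quad n<\tfrac13,\quad \eta'\le0,\quad r'\ge0,\quad r\ge1+\frac{1-3n}{4n(1-n)}\ge2-3n,\quad \alpha>A(n);\tag{8}
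$$

$$
\alpha\ge1:\quad n\ge\tfrac13,\quad \eta'\ge0,\quad r\le1,\quad \alpha\le A(n).\tag{9}
$$

For $\alpha<1$, the function $\eta$ decreases to $\lim q/R=\sqrt\alpha/(2+\sqrt\alpha)$. The identity

$$
(1-3n^2)^2-9n(1-n)^2(1-2n)=(1-3n)^2(1-3n+3n^2)
$$

shows that $\sqrt{A(n)}/2\ge3n^2/(1-3n^2)$. Hence

$$
e\le\eta\le n,\qquad e:=3n^2\qquad(\alpha<1).\tag{10}
$$

The bounds on $r(0)$ also control the peak SH amplitude $w_m=w(0)=1/(1-n)$. They state that *$\alpha$ always lies between*

$$
\frac{4(w_m-1)^3}{2-w_m}\qquad\text{and}\qquad\frac{4(w_m-1)^3}{2-w_m}\Big[1+\tfrac12(2w_m-3)(2-w_m)\Big]^{-1}.\tag{11}
$$

The first expression is the approximate relation of Refs. [1,2]. It therefore overestimates the peak for every $\alpha<1$ and underestimates it for every $\alpha>1$.

## IV. DEPENDENCE ON THE MISMATCH

### A. Linearized equations

We put

$$
\varphi=\dot u/u,\qquad \psi=\dot w/w,\qquad Y=-\tfrac12u^2\varphi',\qquad Z=-w^2\psi'.
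$$

The functions $Y$ and $Z$ vanish at $0$ and at $\infty$. Differentiating Eqs. (2) and their first integral with respect to $\alpha$, we obtain

$$
Y'=\mu\psi,\qquad Z'=\mu(2\varphi-\psi)-w^2,\tag{12}
$$

$$
2qZ=w^2-4pY-2\mu\psi-4\mu\eta(\varphi-\psi).\tag{13}
$$

We first record growth bounds. Since $\dot w$ is bounded, $Y=O(u^2)$, and so $\varphi=O(x)$. Then $-\dot w''+\alpha\dot w=u^2\varphi-w=O(xw)$. Comparison with $(1+x)^2w$ by the maximum principle gives $\psi=O(x^2)$. Consequently $Y=O(x^2\mu)$ and $Z=O(x^2w^2)$. These bounds justify all integrations by parts below.

With $\mathcal MY=-(Y'/\mu)'$, Eqs. (12) and (13) imply

$$
\mathcal MY=\frac Z{w^2},\qquad \mathcal MZ=\frac{4Y}{u^2}-\frac Z{w^2}+\frac{2p-q}f,\tag{14}
$$

$$
\eta Z'+qZ+(1-\eta)Y'+2pY=\tfrac12(1-2\eta)w^2>0.\tag{15}
$$

We claim that $Y,Z>0$ for $x>0$.

First, there is no point $x_1\ge0$ where $Y\le0$, $Y'\le0$, and $Z\ge0$. Beyond such a point, Eq. (15) keeps $Z$ positive while $Y,Y'\le0$, and $Z>0$ makes $Y'/\mu$ decrease. Then $Y$ would be negative and decreasing forever, contrary to $Y(\infty)=0$. Taking $x_1=0$ gives $Y'(0)>0$.

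Second, by Eq. (14), $Z$ has no nonpositive local minimum at a point $x>0$ where $Y\ge0$. If $Y$ had a first positive zero $x_1$, then $Z(x_1)<0$ by the first step, and $Z'(x_1)>0$ by Eq. (15). This would produce a negative minimum of $Z$ in $(0,x_1)$. Hence $Y>0$, and then also $Z>0$.

Thus $\varphi$ and $\psi$ decrease, and $\psi(0)>0$. At the origin, Eq. (13) reads $2\alpha\varphi(0)=1-\alpha\psi(0)(1-2n)/n$. Therefore

$$
2\alpha\varphi<1.\tag{16}
$$

### B. Integral relations

We introduce

$$
T=-\int w^2\psi,\qquad N=\alpha\int w^2\psi^2,\qquad F=\int\mu\psi^2,\qquad B=\int\frac{Z^2}{w^2},
$$

$$
Q=2\int\mu\varphi\psi=4\int\frac{Y^2}{u^2},\qquad C=2\alpha\int\mu\varphi^2\psi=8\alpha\int\frac{\varphi Y^2}{u^2}.
$$

Equations (12) and (6) give

$$
\int\mu\psi=0,\qquad 2\int\mu\varphi=\dot s,\qquad T=B+F-Q,\qquad 2\alpha\dot s=\int\mu(1+2\eta).\tag{17}
$$

Since $s=\int\mu$, it follows that $s/2<\alpha\dot s<s$.

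Clearly $\ddot s=-2T$. To find the next derivative, we use

$$
L_+(\dot u,\dot w)=(0,-w),\qquad L_+(\ddot u,\ddot w)=(2\dot u\dot w,\ \dot u^2-2\dot w).
$$

The symmetry of $L_+$ gives $\dddot s=6\int(\dot w^2-\dot u^2\dot w)=6(N-C)/\alpha$. Thus Eq. (4) is equivalent to

$$
N-C>\frac{2\alpha T^2}{9\dot s}.\tag{18}
$$

Our main tool is the classical Picone–Barta inequality. For a weight $h>0$ and a function $Y_*$ that is positive for $x>0$ and has a simple zero at the origin,

$$
\int\frac{Y'^2}h\ \ge\ -\int\frac{Y^2}{Y_*}\Big(\frac{Y_*'}h\Big)'.\tag{19}
$$

The difference between the two sides is $\int Y_*^2[(Y/Y_*)']^2/h$.

### C. The case $\alpha\ge1$

Here we write $N=4\alpha\int Y'^2/u^4$. We apply Eq. (19) with $h=u^4$ and $Y_*=u^4(p-\nu p^3)$, where $0\le\nu\le1/4$. By Eqs. (5), $-(Y_*'/u^4)'=pwV$, with

$$
V=4\eta(1-\nu p^2)+(2\eta+1/r)(1-3\nu p^2)+6\nu\eta p'.
$$

It follows that $N\ge Q\inf\Lambda$, where

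$$
\Lambda=\frac{\eta V}{(1-q^2/\alpha)(1-\nu p^2)}.
$$

If $n\ge7/20$, we take $\nu=0$. Then Eq. (9) gives $\Lambda\ge n(6n+1)>13/12$.

If $1/3\le n<7/20$, we take $\nu=1/4$. In this case $\alpha\le A(7/20)<1.36$, so $q^2/\alpha\ge0.7p^2$. Using $\eta\ge1/3$, $r\le1$, and $p'\ge(1-p^2)/2$, we find $V\ge\frac{13}4-\frac{11}6p^2$. Hence

$$
\Lambda\ge\frac{13}{12}\cdot\frac{1-\frac{22}{39}p^2}{1-0.7p^2}\ge\frac{13}{12}.
$$

By Eq. (16), $C\le Q$. In both cases, therefore, $N-C\ge N/13$.

It remains to bound $T$. By Eq. (17), $T=-\int w^2\psi\,[1-f/f(0)]$, where $0\le1-f/f(0)\le1$ and $f(0)=\alpha/2n$. The Cauchy–Schwarz inequality gives

$$
\alpha T^2\le N\Big(\dot s-\frac{2ns}\alpha\Big)\le\frac{N\dot s}3 .
$$

Since $1/13>2/27$, Eq. (18) follows.

### D. The case $\alpha<1$

For small $\alpha$, the SH extends far beyond the FH, and we need an exact identity for $N$. Multiplying Eq. (6) by $\psi^2$ and integrating, we get

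$$
N=\int\mu(\tfrac12+\eta)\psi^2-\int qZ\psi .
$$

We eliminate $qZ$ by Eq. (13) and use $2\int pY\psi=-H$, where $H=\int(p'+pR)Y^2/\mu$. The result is

$$
N-C=\frac T2+\Big[\int\mu(\tfrac32-\eta)\psi^2-H\Big]+\Big[2\int\mu\eta\varphi\psi-C\Big].\tag{20}
$$

We estimate the three terms in turn, using Eqs. (8) and (10).

**First term.** We show that

$$
Q\le\theta(B+F),\qquad \theta=\frac{1-e}{4(1-n-n^2)}.\tag{21}
$$

Take $Y_*=\mu p\eta$ and $Z_*=\mu p$. Since $\eta'\le0$ and $p'q\ge pq'$,

$$
b_*:=\mathcal MY_*=(pq)'-(w\eta^2)'\ge(1+\eta)p'q+pq'\ge(2+\eta)(1-2\eta)fp .
$$

Hence $w^2b_*+Y_*\ge2(1-\eta-\eta^2)Z_*$. With $\kappa=1/[2(1-n-n^2)]<1$, this means

$$
0\le Z_*-\kappa Y_*\le\kappa w^2b_* .
$$

For $\xi=Y/Y_*$, direct differentiation gives the fourth-order counterpart of Picone's identity:

$$
\mathcal M(\xi^2Y_*)=2\xi\,\mathcal MY-\xi^2b_*-2Y_*\xi'^2/\mu\ \le\ (\mathcal MY)^2/b_* .
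$$

We multiply this by $Z_*-\kappa Y_*$ and integrate, using the symmetry of $\mathcal M$ and $\mathcal MY=Z/w^2$. Adding $\kappa$ times Eq. (19) with $h=\mu$, we obtain

$$
\int\frac{Y^2}{Y_*}\,\mathcal MZ_*\le\kappa(B+F).
$$

On the other hand, $\eta'\le0$ means $2p\eta\le q(1-\eta)$. Therefore

$$
\mathcal MZ_*=2pp'+pq'+(1+\eta)qw\ge\frac{4pp'}{1-\eta}\ge\frac{8Y_*}{(1-e)u^2}.
$$

This proves Eq. (21).

We note two consequences:

$$
\theta<\tfrac13,\qquad(\tfrac32-e)\theta<0.41.\tag{22}
$$

The first is equivalent to $1-4n+5n^2>0$. Since $9n^4\le n^2$, the second follows from $0.14-1.64n+4.86n^2>0$. Both quadratics have negative discriminant.

**Second term.** Put $g=Y/\sqrt\mu$. Then

$$
F=\int\big[g'^2+(R^2/4+R'/2)g^2\big],\qquad H=\int(p'+pR)g^2 .
$$

Equation (19) with $h=1$ and $Y_*=q$ gives

$$
\int g'^2\ge-\int g^2q''/q=\int f(2r-3+4\eta)g^2 .
$$

We also have $2p\le(1-\eta)R\le(1-e)R$ and $p'\ge rq'$. Combining these estimates,

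$$
2(1-e)F-H\ge\int fg^2\Big\{(1-2\eta)\big[(1-2e)r+1-e\big]+2(1-e)(2r-3+4\eta)\Big\}.
$$

The expression in braces increases with $r$. At $r=2-3n$ it also increases with $\eta$, because its derivative is at least $6(1-e)-4(1-2e)>0$. It is therefore at least

$$
c=(1-2e)^2(2-3n)+(1-e)(3-12n+6e).
$$

Let $d=\frac12+n-2e>0$ and $J=\int fg^2=\int Y^2/w^2$. Since $F=\int YZ/w^2\le\sqrt{JB}$,

$$
\int\mu(\tfrac32-\eta)\psi^2-H\ \ge\ cJ-dF\ \ge\ -\frac{d^2}{4c}B\ \ge\ -\frac B{32}.\tag{23}
$$

The last step uses $c>8d^2$. To check it, put $m=3n$ and $l=1-m$, both in $[0,1]$. Then

$$
\begin{aligned}
9(c-8d^2)&=27-69m+25m^2+56m^3-30m^4-4m^5\\
&=27l^5+66ml^4+m^2l\,(19l^2-13ml+16m^2)+5m^5>0 .
\end{aligned}
$$

**Third term.** Let $x_*$ be the unique zero of $\psi$, and put $\varphi_*=\varphi(x_*)$. Then $(\varphi-\varphi_*)\psi\ge0$ and $2\int\mu(\varphi-\varphi_*)\psi=Q$. The function $Y$ has its maximum at $x_*$, so

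$$
K:=\int\mu\eta\psi=-\int Y\eta'\quad\text{satisfies}\quad 0\le K\le(n-e)Y(x_*)\le\tfrac1{12}Y(x_*).
$$

Using Eqs. (10) and (16), we have

$$
2\int\mu\eta\varphi\psi\ge eQ+2\varphi_*K,\qquad
C=2\alpha\int\mu\psi(\varphi-\varphi_*)(\varphi+\varphi_*)\le(\tfrac12+\alpha\varphi_*)Q .
$$

If $\varphi_*\ge0$, then $\alpha\varphi_*<1/2$ gives at once

$$
2\int\mu\eta\varphi\psi-C\ge-(1-e)Q.\tag{24}
$$

If $\varphi_*<0$, the same bound follows provided $2K\le\alpha Q$. To verify this, we apply Chebyshev's integral inequality to the decreasing functions $\psi$ and $\varphi-\varphi_*$ on $[0,x_*]$, with weight $\mu$. The mean of $\varphi$ on this interval exceeds its mean on the half-line, which is $\dot s/2s>1/4\alpha$ by Eq. (17). Hence $Q/2\ge Y(x_*)/4\alpha$, and so $\alpha Q\ge Y(x_*)/2\ge2K$.

**Combining the estimates.** We insert Eqs. (21)–(24) and $T=B+F-Q$ into Eq. (20):

$$
N-C\ge\big(\tfrac12-0.41-\tfrac1{32}\big)(B+F)>\frac B{18}.
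$$

Multiplying Eq. (6) by $\psi$ and integrating gives $2\alpha T=\int qZ-2K$. Since $K\ge0$, and $T>0$ by Eq. (21),

$$
4\alpha^2T^2\le B\int w^2q^2\le\alpha\dot s\,B.\tag{25}
$$

The right side of Eq. (18) is therefore at most $B/18$. This completes the proof of Eq. (4).

## V. STABILITY THRESHOLD

### A. Uniqueness of the threshold

By Eq. (3), $\partial_\alpha D$ is a quadratic polynomial in $t$ with constant term $\frac34\dot s>0$. Its discriminant, $\ddot s^2-3\dot s\dddot s$, is negative by Eq. (4). Thus *$D$ increases strictly with $\alpha$ for every $\sigma$*. At $\alpha=2\sigma$ we have $D=\frac{15}4s>0$.

Suppose that $D\ge0$ for all small $\alpha$. Since $s<2\alpha\dot s$, the ratio $-\ddot s/\dot s$ would be bounded above, and $\dot s$ would stay bounded as $\alpha\to0$. However, $w(0)>1$ and $q<\sqrt\alpha$ give $\dot s>1/(2\sqrt\alpha)$. Hence $D$ has exactly one zero $\alpha_{\rm cr}\in(0,2\sigma)$.

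At this zero, $S_{\omega\omega\omega}(0)=t\,\partial_\alpha D>0$, so the power has a nondegenerate minimum. The criteria of Sec. II now give stability for $\alpha>\alpha_{\rm cr}$ and instability for $\alpha\le\alpha_{\rm cr}$.

The equation $D=0$ also implies $3\dot s+t\ddot s<0$. Therefore $\partial_\sigma D=2(3\dot s+2t\ddot s)<0$ at the threshold. By the implicit function theorem, $\alpha_{\rm cr}(\sigma)$ is smooth and strictly increasing.

### B. Spatial solitons

Put $\bar\eta=s^{-1}\int\mu\eta$ and $\lambda=t/\alpha$. Then $\alpha\dot s/s=\frac12+\bar\eta$, and

$$
\frac Ds=\frac{15}4+3\lambda\Big(\frac12+\bar\eta\Big)-\lambda^2\Gamma,\qquad \Gamma=-\frac{\alpha^2\ddot s}s .
$$

For $\alpha<1$ we claim that

$$
\frac{(\frac14-\bar\eta^2)^2}{\frac14+\bar\eta-\frac32\bar\eta^2}\le\Gamma\le\frac34\Big(\frac12-\bar\eta\Big).\tag{26}
$$

The upper bound follows from Eq. (25), because $\int w^2q^2=(\frac12-\bar\eta)s$ and $B\le T/(1-\theta)\le\frac32T$.

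For the lower bound, we use the ground-state property in the form

$$
s=\min\frac{\big[\int_{\mathbb R}(U'^2+U^2)\big]^2\int_{\mathbb R}(W'^2+\alpha W^2)}{2\big(\int_{\mathbb R}U^2W\big)^2},
$$

where the minimum is over real pairs. We test it at the mismatch $\alpha(1+\varepsilon)$ with $(u,w)(x\exp(\tau/2))$. Integrating $(u^2p)'=u^2(p'-2p^2)$ gives $\int u'^2=\bar\eta s$, and so

$$
\frac{s(\alpha+\alpha\varepsilon)}{s(\alpha)}\le\exp(-\tau/2)\Big[1+\frac{\bar\eta}2(\exp\tau-1)\Big]^2\Big[\Big(\frac12+\bar\eta\Big)(1+\varepsilon)+\Big(\frac12-\bar\eta\Big)\exp\tau\Big].
$$

Expanding the logarithms to second order and minimizing over $\tau$ gives the lower bound in Eq. (26). That bound decreases with $\bar\eta$ on $[0,1/3]$.

Now let $\sigma=2$. At $\alpha=1/3$ we have $\lambda=11$ and $\bar\eta>\eta(\infty)>0.224$. Hence

$$
D/s>3.75+33(0.724)-121(0.75)(0.276)>0 .
$$

At $\alpha=0.15$ we have $\lambda=77/3$. Since $A(3/13)=27/175>0.15$, Eq. (8) gives $\bar\eta<n<3/13$. Then $\Gamma>0.096$, and

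$$
D/s<3.75+77\cdot\tfrac{19}{26}-0.096\,(77/3)^2<0 .
$$

This completes the proof of the theorem. The enclosure agrees with the numerical value $\alpha_{\rm cr}\approx0.2$ [1,3].

### C. Soliton-induced waveguides

In the two-colour multistep cascading model of Ref. [1], one has $\sigma=2$ and a second FH polarization,

$$
iv_z+v_{xx}-\alpha_1v+\chi v^*W=0,\qquad \alpha_1,\chi>0 .
$$

The SH source becomes $(U^2+v^2)/2$. Let $\alpha_1^{(0)}$ be the largest eigenvalue of $\partial_x^2+\chi w$, which is the cutoff of the fundamental guided mode. The Hessian at $(u,0,w)$ acquires two decoupled blocks $\ell_\pm/\chi$, where $\ell_\pm=-\partial_x^2+\alpha_1\mp\chi w$.

- If $\alpha>\alpha_{\rm cr}(2)$ and $\alpha_1>\alpha_1^{(0)}$, both blocks are positive definite. Coercivity is retained, and the waveguide is orbitally stable in the three-wave model.
- If $\alpha\le\alpha_{\rm cr}(2)$, it is orbitally unstable, because the subspace $v=0$ is invariant.
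- If $\alpha_1<\alpha_1^{(0)}$, it is linearly unstable, because $\ell_->0$ and $\ell_-^{1/2}\ell_+\ell_-^{1/2}$ has a negative eigenvalue.

## VI. CONCLUSION

We have classified the stability of the positive two-wave solitons of a planar quadratic medium. The results are (i) a single threshold for every $\sigma$, with instability at the threshold itself, (ii) an analytical enclosure of this threshold for spatial solitons, and (iii) two-sided bounds for the peak amplitude that fix the sign of the error in the known approximate solution. The proof relies on the first integral of the one-dimensional problem. It does not cover bulk media, or the borderline case $\alpha_1=\alpha_1^{(0)}$ of the three-wave model.
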